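\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\cf{{\mathcal F}}

\title{Sharper bounds on the duration of Avoider-Enforcer games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hefetz, Krivelevich, Stojakovi\'c and Szab\'o estimated how long Avoider can survive in three unbiased Avoider-Enforcer games on $E(K_n)$. We strengthen each of their three theorems. Avoider can keep his graph planar for $3n-14$ moves, where the best previous bound was $3n-26$, but not for $3n-8$ moves. For every fixed $k\ge2$, the duration of the non-$k$-colorability game exceeds half the Tur\'an number by $\Theta(n)$. Finally, we determine the durations of the connectivity game and the positive minimum degree game exactly. They are equal, which answers a question of these authors.
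\end{abstract}

\section{Introduction}

In the unbiased Avoider-Enforcer game on a hypergraph $\cf$, the two players alternately claim one free vertex of $\cf$, and Avoider starts. Avoider loses once he owns an entire hyperedge. We write $\tau_E(\cf)$ for the least $t$ such that Enforcer can make Avoider lose by his $t$th move. Thus $\tau_E(\cf)-1$ is the number of moves Avoider survives under optimal play.

This parameter was introduced by Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS} for games on $E(K_n)$, and was studied further in~\cite{AJSS,BM,BS}. It is observed in~\cite{HKSS} that Avoider can always claim half of a largest non-losing set. Our first statement is a partial converse: he cannot do much better if the non-losing sets have a small cover.

\begin{lemma}\label{cover}
Let $\mathcal C$ be a family of subsets of $V(\cf)$ such that every set containing no hyperedge lies in a member of $\mathcal C$. Put $\Lambda=\log_2\sum_{C\in\mathcal C}2^{|C|}$. If $\Lambda\le |V(\cf)|-2$, then $\tau_E(\cf)\le(\Lambda+3)/2$.
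\end{lemma}

The proof adapts the potential method of Erd\H{o}s and Selfridge~\cite{ES}, which was applied to avoidance games in~\cite{Lu,HKS}.

\medskip\noindent
{\em Proof.} Let $A$ and $E$ be the sets currently owned by Avoider and Enforcer. Give $C\in\mathcal C$ the weight $2^{|C\cup E|}$ if $A\subseteq C$, and weight $0$ otherwise. For a free vertex $x$, let $q(x)$ be the total weight of the sets not containing $x$. Enforcer claims a vertex $x$ minimizing $q(x)$, which raises the total weight by $q(x)$. Avoider's reply $y$ lowers it by at least $q(y)\ge q(x)$. So the total weight is at most $2^\Lambda$ after every move of Avoider.

If Avoider has survived $t$ moves, then some $C$ contains $A$ and has weight at least $2^{|A\cup E|}=2^{2t-1}$. Hence $t\le(\Lambda+1)/2$. The assumption on $\Lambda$ ensures that the board is not exhausted before he loses. \hfill$\Box$

\subsection{Our results}

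Let ${\mathcal{NP}}_n$ consist of the edge sets of the non-planar graphs on $n$ vertices. Euler's formula gives $\tau_E({\mathcal{NP}}_n)\le3n-5$. The lower bound $3n-28\sqrt n$ was proved in~\cite{HKSS}. Anuradha, Jain, Snoeyink and Szab\'o~\cite{AJSS} then showed that Avoider survives $3n-26$ moves, that is, $\tau_E({\mathcal{NP}}_n)\ge3n-25$. We improve both ends of this range. In particular, the bound from Euler's formula is not attained.

\begin{theorem}\label{planar}
For all sufficiently large $n$,
$$3n-13\le\tau_E({\mathcal{NP}}_n)\le3n-8.$$
\end{theorem}

Next, let ${\mathcal{NC}}^k_n$ consist of the edge sets of the graphs that are not $k$-colorable, and let $t(n,k)$ be the number of edges of the $k$-partite Tur\'an graph. It is proved in~\cite{HKSS} that
\begin{equation}\label{bip}
\tau_E({\mathcal{NC}}^2_n)=\frac{n^2}8+\Theta(n).
\end{equation}
For $k\ge3$, Balogh and Martin~\cite{BM} used the regularity lemma to obtain $\tau_E({\mathcal{NC}}^k_n)=\frac12t(n,k)+o(n^2)$. We find the order of the second term for every $k$.

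\begin{theorem}\label{color}
For every fixed $k\ge2$,
$$\tau_E({\mathcal{NC}}^k_n)=\frac12\,t(n,k)+\Theta(n).$$
\end{theorem}

Finally, let ${\mathcal D}_n$ and ${\mathcal T}_n$ consist of the edge sets of the graphs with no isolated vertex and of the connected spanning graphs, respectively. Both durations are shown in~\cite{HKSS} to be $\frac12\binom{n-1}2+\Theta(\log n)$, and Question~4 there asks whether they coincide for large $n$. They do, and their common value has a closed form. Put $\kappa_n=3$ if $n\equiv0,1\pmod4$, and $\kappa_n=5$ if $n\equiv2,3\pmod4$.

\begin{theorem}\label{conn}
For every $n\ge5$,
$$\tau_E({\mathcal D}_n)=\tau_E({\mathcal T}_n)=\left\lfloor\frac12\binom{n-1}2+\frac12\log_3\frac{2n-7}{\kappa_n}\right\rfloor+2.$$
\end{theorem}

The last problem posed in~\cite{HKSS} is to estimate $\tau_E$ for the hypergraphs ${\mathcal M}_n$ of perfect matchings ($n$ even) and ${\mathcal H}_n$ of Hamilton cycles. Lemma~\ref{cover} and Theorem~\ref{conn} lead to the following answer.

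\begin{corollary}\label{ham}
Both $\tau_E({\mathcal M}_n)$ and $\tau_E({\mathcal H}_n)$ equal $\frac12\binom{n-1}2+\Theta(\log n)$.
\end{corollary}

Outside the proof of Theorem~\ref{conn}, we take $n$ large and ignore rounding where it has no effect. An {\em $\mathcal E$-edge} is an edge of Enforcer. The terms $\mathcal E$-neighbor and $\mathcal E$-degree refer to his graph.

\section{The strategies}

\subsection{Forcing and avoiding a non-planar graph}

{\em Proof of Theorem~\ref{planar}.}

\paragraph{Forcing a non-planar graph early.}
Bar\'at and Stojakovi\'c~\cite{BS} used a pairing to keep one edge out of all of Avoider's triangles. We use it twice.

Let $ab$ be Avoider's first edge. Enforcer pairs $ax$ with $bx$ for every $x\notin\{a,b\}$. When Avoider first claims an edge $cd$ disjoint from $ab$, Enforcer also pairs $cx$ with $dx$ for every $x\notin\{a,b,c,d\}$. The pairs are disjoint, and Avoider owns no edge of a pair when it is formed. So Enforcer can hold him to at most one edge of each pair.

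If $cd$ never appears, Avoider has at most $n-1$ edges. Otherwise, suppose that his graph is planar. Contract $ab$ and then $cd$, deleting parallel edges. The first contraction removes one edge and the second at most two. The result is a simple planar graph on $n-2$ vertices. Hence Avoider has at most $3(n-2)-6+3=3n-9$ edges.

\paragraph{Keeping the graph planar for $3n-14$ moves.}
Avoider will build a triangulation on all but at most five vertices, which he {\em discards}. We borrow three devices. Attaching vertices to one of two centers by a pairing, and adding paths to a copy of $K_{2,m}$, both come from~\cite{HKSS}. The double threat used to insert a vertex appears in~\cite{BS}. Merging paths at the ends which the opponent has attacked goes back to~\cite{HKSS2}.

Call a vertex {\em heavy} if its $\mathcal E$-degree is at least $n^{0.55}$. The strategy lasts at most $3n$ rounds, so only $O(n^{0.45})$ vertices ever become heavy.

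\medskip\noindent
{\bf Stage I: a star.}
Avoider claims $M=\lfloor n/4\rfloor$ edges at a vertex $a$. Let $L$ be the set of leaves and $O$ the set of vertices outside the star. He makes sure that Enforcer's first edge does not end up joining $L$ to $O$. If this edge joins the first leaf to a new vertex $v$, he claims $av$ next. If it is disjoint from the star, he never uses its endpoints.

Let $G$ be Enforcer's graph after these $M$ rounds. Let $Z$ be the set of vertices of degree at least $\sqrt n$ in $G$, so $|Z|\le\sqrt n$. Fewer than $|L\setminus Z|$ edges of $G$ join $L\setminus Z$ to $O$. If $L\cap Z=\emptyset$, this follows from the treatment of the first edge. Otherwise it holds because more than $|L\cap Z|$ edges meet $L\cap Z$. Hence there are distinct $b_1,b_2\in L\setminus Z$ which together send at most one edge of $G$ to $O$. We call $a,b_1,b_2$ the {\em hubs}.

Remove from $L\setminus Z$ the vertices $b_1,b_2$, their neighbors in $G$, and the at most $M/2$ vertices with two or more neighbors in $Z$. At least $0.49M$ vertices remain. By Tur\'an's theorem they include a set $L'$ of size at least $M/11$ which is independent in $G$.

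If some $z_0\in Z$ has at least $n^{3/4}$ neighbors in $L'$, let $R$ be the set of these neighbors and discard $z_0$. Otherwise, obtain $R$ from $L'$ by retaining only $\sqrt n$ neighbors of each $z\in Z$ that has more. These neighborhoods are disjoint, so at least an $n^{-1/4}$ fraction of $L'$ is retained. In both cases:
\begin{quote}
$|R|\ge n^{3/4}/50$, the graph $G$ has no edge inside $R$ or between $R$ and the hubs, and every vertex other than $z_0$ has at most $\sqrt n$ neighbors in $R$ in the graph $G$.
\end{quote}

From now on, suppose that Enforcer claims one of $vb_1,vb_2$, where $v\in O$ and Avoider owns neither edge. Then Avoider at once claims the other. He begins by applying this rule to the edge of $G$ between $\{b_1,b_2\}$ and $O$, if there is one. Such an {\em exchange} adds at most one in total to the $\mathcal E$-degree of any non-hub. It involves no other edge that Avoider will need, and it leaves Enforcer to move. We therefore omit exchanges when counting moves.

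The {\em root} of a non-hub in $L$ is $a$. The root of $v\in O$ is the hub to which Avoider has joined it. As long as $v$ has no root, Avoider can give it either of the roots $b_1,b_2$ in one move. A non-hub is {\em waiting} until it is discarded, becomes a page, or is inserted, as described below.

\medskip\noindent
{\bf Stage II: two triangulations.}
Put
$$m_1=n^{0.74},\qquad k_1=n^{0.70},\qquad m_2=n^{0.66},\qquad k_2=n^{0.62}.$$
Avoider performs the following four steps for $i=1$, and then for $i=2$, with $m=m_i$ and $k=k_i$. Each pass takes $O(m)$ moves. A waiting vertex is {\em active} if it has no root, or has root $b_i$, or has root $a$ and $i=1$.

\smallskip\noindent
{\em Step 1: pages.}
In each of $m$ moves, Avoider picks a waiting vertex $p\in R$ which meets no $\mathcal E$-edge outside $G$, and claims $pb_i$. This is possible since $m_1=o(|R|)$. The vertices picked are the {\em pages}.

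Every $\mathcal E$-edge meeting these pages lies in $G$ or is one of Enforcer's $m$ replies. So for any four vertices other than $z_0$, their numbers of $\mathcal E$-neighbors among the pages sum to at most $m+6+4\sqrt n$. Among these pages and the waiting vertices, discard a vertex $z_i$ for which this number is largest. Let $P$ be the set of remaining pages. The following holds now, and during the next $o(m)$ moves:
\begin{itemize}
\item[$(*)$] any three vertices, each waiting or in $P$, together have at most $0.8m$ $\mathcal E$-neighbors in $P$.
\end{itemize}
Avoider's edges inside $P$ will always form a linear forest.

\smallskip\noindent
{\em Step 2: fans.}
Using $(*)$, Avoider claims $k$ disjoint three-vertex paths in $P$ in $2k$ moves. We regard each of them as the {\em rim} of a {\em fan} at $a$, and also as the rim of a separate fan at $b_i$.

Suppose that a waiting vertex $v$ has root $h$, and has no $\mathcal E$-neighbor on the rim of some fan at $h$. Avoider {\em inserts} $v$ as follows. He takes consecutive rim vertices $x,y,x'$, claims $vy$, and then claims one of $vx,vx'$. Now $v$ is joined to all corners of a triangle of the fan, and we put $v$ into the rim between its two new neighbors. The rims of the fans at any one hub remain disjoint. So $v$ can be inserted whenever its $\mathcal E$-degree is less than the number of fans at its root.

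\smallskip\noindent
{\em Step 3: heavy vertices.}
Let $H$ be the set of vertices which are active and heavy at the start of this step. Avoider gives the root $b_i$ to those which have none. Any vertex made inactive by an exchange in the meantime is dropped from $H$.

He will join all but at most one vertex of $H$ to both endpoints of a new forest edge. Such a vertex also counts as inserted, and leaves $H$. The whole step takes $O(n^{0.45})$ moves.

For any three or fewer vertices of $H$ there is a {\em clean} set. By this we mean $300$ pages in $P$, isolated in the forest, with no $\mathcal E$-edge among them or between them and the given vertices. Its existence follows from $(*)$ and Tur\'an's theorem, since $P$ spans $O(m)$ $\mathcal E$-edges.

While $|H|\ge3$, Avoider takes $u,v,w\in H$ and claims a matching of $100$ edges in a clean set. After Enforcer's $100$ replies, at least $50$ of the matching edges send at most one $\mathcal E$-edge to $\{u,v,w\}$. So, after relabeling, $17$ of them send none to $\{u,v\}$. Since $\binom{17}2>100$, two of these have no $\mathcal E$-edge between them, and Avoider joins them into a path on four vertices. After Enforcer's reply, one of $u,v$ still has no $\mathcal E$-neighbor on this path. Avoider inserts it by the double threat of Step~2.

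If $H=\{u,v\}$, Avoider claims an edge $pp'$ in a clean set. By symmetry we may assume that $up$, $up'$ and $vp$ are free after Enforcer's reply. Avoider claims $up$. If Enforcer does not answer with $up'$, Avoider claims it, and $u$ is inserted. Otherwise Avoider claims $vp$. He next claims $pq$, where $q$ is a further vertex of the clean set untouched by Enforcer's last three moves, and finally one of $uq,vq$. This inserts one of $u,v$. The other is discarded and leaves $H$.

If $|H|=1$, Avoider uses $(*)$ to join the remaining vertex to a page in $P$, and discards it.

So this step discards at most one vertex, and that vertex is adjacent to its root and to a page. Afterwards every active vertex has $\mathcal E$-degree at most $n^{0.55}+O(n^{0.45})$.

\smallskip\noindent
{\em Step 4: a Hamilton path in $P$.}
Let $r$ be the number of paths in the forest, counting isolated pages. Initially $r=(1-o(1))m$. As long as $r>n^{0.58}$, Avoider gives priority to the following {\em urgent} moves. If an active vertex is heavy, he inserts it into a fan, first giving it the root $b_i$ if it has none. If an end of a path is heavy, he joins it to an end of another path.

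There are $O(n^{0.45})$ urgent moves in all, so no heavy vertex waits longer than that. In particular, these moves are possible. For the ends which are heavy at the start of the step, this follows from $(*)$. Every other vertex concerned has $\mathcal E$-degree below $2n^{0.55}$ when it is treated.

Avoider's other moves are {\em ordinary}. He first uses them to eliminate the isolated pages. He joins such a page to another isolated page if he can, and otherwise to an end of any other path. The second case occurs only when at most $n^{0.55}+1$ isolated pages remain. Hence $r\ge m/3$ when none is left.

Now call an $\mathcal E$-edge an {\em obstacle} if it joins ends of different paths. Before each move of Avoider, let $e$ be the number of obstacles, and put $x=e/r$. At present $e\le2m$, so $x\le6$. Joining two ends destroys all obstacles at them, and Enforcer's reply creates at most one. Let $u$ be an end meeting the largest number $\Delta$ of obstacles. There are $2r$ ends, so $\Delta\ge x$. Avoider's ordinary moves follow two rules.

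\begin{itemize}
\item[(a)] {\em If $1<x\le7$, $\Delta<2r-2$ and $r$ is large, he destroys at least $x+3/2$ obstacles.}

If $\Delta\ge9$, any free edge from $u$ to an end of another path will do. Otherwise all but at most ten ends can be joined to $u$. If $x\le3/2$, then $\Delta\ge2$, and one of these ends meets an obstacle. If $x>3/2$, then one of them meets at least two obstacles, because $3r-80>2r$. Either way he destroys enough.

Such a round decreases $x$ by at least $1/(2r)$, and $e-r$ by at least $1$.

\item[(b)] {\em If $e\le r$ and $r\ge3$, he destroys at least $\min\{e,2\}$ obstacles.}

Here $\Delta\le r<2r-2$, so $u$ can be joined to an end of another path. This suffices unless $\Delta=1$ and $e\ge2$. In that case take an obstacle not containing $u$. One of its endpoints is not on the path of $u$, and Avoider joins $u$ to that endpoint.

Such a round preserves the inequality $e\le r$.
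\end{itemize}

An urgent round increases $e-r$ by at most $2$, and $x$ by $O(1/r)$. So the urgent rounds add only $o(1)$ to $x$ in total, and $x\le7$ throughout. The sum of $1/(2r)$ over $n^{0.58}<r\le m/3$ tends to infinity, even with $O(n^{0.45})$ terms omitted. Hence rule~(a) achieves $e\le r$ while $r>n^{0.58}$. From then on $e-r\le O(n^{0.45})$.

Once $r\le n^{0.58}$ there are no more urgent moves. Rule~(a) then restores $e\le r$ within $O(n^{0.45})$ moves, during which $\Delta=O(n^{0.55})$. Rule~(b) maintains this inequality until $r=2$. At that point at most two of the four edges which would complete the path are obstacles, and Avoider claims a free one.

The part without urgent moves lasts at most $n^{0.58}$ moves. So at the end of the step every active vertex has $\mathcal E$-degree $O(n^{0.58})$.

\medskip\noindent
{\bf Stage III: joining the two parts.}
Since $k_1k_2>3n$, there are two fans at $a$, one from each pass, with no $\mathcal E$-edge between their rims. Take consecutive vertices $x_1,x_2,x_3$ on the first rim and $y_1,y_2,y_3$ on the second.

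Avoider claims $x_2y_2$, then $x_2y_l$ for some $l\in\{1,3\}$, and then one of the four edges between $\{x_1,x_3\}$ and $\{y_2,y_l\}$. Enforcer's two replies cannot prevent this. Avoider now owns three of the four edges between an edge of the first rim and an edge of the second. These two fans are not used again.

\medskip\noindent
{\bf Stage IV: the remaining vertices.}
A waiting vertex with root $a$ or $b_1$ was active at the end of the first pass. Its $\mathcal E$-degree is therefore $O(m_2)=o(k_1)$. Every other waiting vertex was active at the end of the second pass, and has $\mathcal E$-degree $O(n^{0.58})=o(k_2)$.

Avoider inserts the waiting vertices one by one, giving them roots where needed, and always choosing a heavy vertex if there is one. When a vertex is inserted, its $\mathcal E$-degree exceeds the larger of $n^{0.55}$ and its value at the start of the stage by at most $O(n^{0.45})$. So a fan is always available. Finally, he gives a root to every discarded vertex which has none.

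\medskip\noindent
{\bf The resulting graph.}
For $i=1,2$, the hubs $a,b_i$ and the Hamilton path from Step~4 span a triangulation. In it, every edge of the path forms a face with $a$ and a face with $b_i$. Add the inserted vertices in the order of their insertion. Each of them splits a face into three. We obtain two triangulations whose only common vertex is $a$.

With suitable names, the edges of Stage~III are $xy$, $xy'$ and $x'y'$, where $axx'$ is a face of the first triangulation and $ayy'$ is a face of the second. Replacing these two faces by $axy$, $xyy'$, $xx'y'$ and $ax'y'$ gives a plane triangulation on all vertices that were not discarded.

Each discarded vertex has either one neighbor or two adjacent neighbors, all in this triangulation. So Avoider's graph is planar. Each of $z_0,z_1,z_2$ has degree at least one, and the at most two vertices discarded in Step~3 have degree two. Avoider has thus claimed at least $3n-6-3\cdot2-2\cdot1=3n-14$ edges. \hfill$\Box$

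\subsection{Forcing and avoiding a large chromatic number}

{\em Proof of Theorem~\ref{color}.}

\paragraph{Forcing a non-$k$-colorable graph early.}
For each of the $k^n$ colorings of the vertices, take the set of edges whose endpoints have different colors. Each of these sets has at most $t(n,k)$ edges, and every $k$-colorable graph lies in one of them. Lemma~\ref{cover} gives
$$\tau_E({\mathcal{NC}}^k_n)\le\frac12\,t(n,k)+\frac n2\log_2k+\frac32.$$

\paragraph{Staying $k$-colorable for long.}
Fix a $k$-partite Tur\'an graph. Let $U$ be the union of two of its classes, and let $u=|U|$. The Tur\'an graph has $t(n,k)-\lfloor u^2/4\rfloor$ edges not contained in $U$. Split them into pairs, leaving at most one edge over. By~(\ref{bip}), Avoider has a strategy on $K_u$ which keeps his graph bipartite for $s=u^2/8+\Omega(u)$ moves.

Whenever Enforcer claims an edge of an untouched pair, Avoider claims its partner. At every other turn he makes the next move of his strategy inside $U$. If Enforcer has not supplied a new move in that game, Avoider imagines an arbitrary one. After $s$ moves inside $U$, he uses these turns to claim edges from untouched pairs instead.

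He obtains $s$ edges in $U$ and one edge from each pair, which is $\frac12t(n,k)+\Omega(u)$ edges in total. His graph is $k$-colorable, and $u\ge2\lfloor n/k\rfloor$. \hfill$\Box$

\subsection{Isolated vertices and spanning subgraphs}

The strategies in~\cite{HKSS} already exploit parity, and have Enforcer prefer edges inside Avoider's components. We show that both players can be held to a single recurrence.

For fixed $n\ge1$, put $w_0=0$. For $0\le c\le n-2$, let $w_{c+1}$ be the least integer satisfying
$$w_{c+1}\ge w_c-\left\lfloor\frac{w_c}{n-c}\right\rfloor\qquad\text{and}\qquad w_{c+1}\equiv\binom{c+1}2\pmod2.$$
Set $d(n)=w_{n-1}$. Note that $0\le w_c\le c$, and that $w-\lfloor w/(n-c)\rfloor$ is a non-decreasing function of the integer $w$.

\begin{lemma}\label{rec}
For $n\ge4$, $d(n)$ is the largest integer $D\equiv\binom{n-1}2\pmod2$ such that $\kappa_n3^{D-2}\le2n-7$.
\end{lemma}

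\noindent
{\em Proof.} With $j_c=\lfloor w_c/(n-c)\rfloor$, the recurrence reads $w_{c+1}=w_c-j_c+\varepsilon_c$, where $\varepsilon_c\in\{0,1\}$ and $\varepsilon_c\equiv j_c+c\pmod2$.

Let $n\ge3$. According as $n=3q$, $3q+1$ or $3q+2$, put $n'=q+1$, $q$ or $q+3$. Then $n+n'\equiv1\pmod4$. Let $w'$ be the sequence belonging to $n'$.

For $c<n-q$ we have $j_c=0$, and so $w_c=\lfloor c/2\rfloor$ for $c\le n-q$. In the three cases $w_{n-q}=q,q,q+1$, while $w'_{n'-q}=0,0,1$. Hence
$$w_{n-m}=w'_{n'-m}+m$$
for $m=q$. Suppose that this holds for some $m\ge2$. Then the two corresponding values of $j$ differ by one, and the two indices have opposite parities. So the two values of $\varepsilon$ agree, and the identity holds for $m-1$. Taking $m=1$ gives
$$d(n)=d(n')+1.$$
From $d(1)=d(2)=0$ we get $d(4),\dots,d(10)=1,2,2,1,3,2,2$, in agreement with the lemma.

Now let $n\ge11$, so that $4\le n'<n$. We have $\kappa_n=\kappa_{n'}=:\kappa$, and $\binom{n-1}2$ and $\binom{n'-1}2$ have opposite parities. By induction, it suffices to show for $D\equiv\binom{n-1}2\pmod2$ that
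$$\kappa3^{D-2}\le2n-7\quad\Longleftrightarrow\quad\kappa3^{D-3}\le2n'-7.$$
Both sides hold if $D\le2$. For $D\ge3$, checking the four residues of $n'$ modulo $4$ gives $\kappa3^{D-3}\equiv2n'-7\pmod8$. The equivalence follows, because $(2n-7)-3(2n'-7)\in\{0,8,16\}$. \hfill$\Box$

\medskip\noindent
{\em Proof of Theorem~\ref{conn}.}
Write $d=d(n)$ and $2t=\binom{n-1}2+d$. By Lemma~\ref{rec}, the value claimed in the theorem is $t+1$, and $d\le\min\{n-3,2n/3\}$ for $n\ge5$. Since $\tau_E({\mathcal D}_n)\le\tau_E({\mathcal T}_n)$, it is enough to prove that $\tau_E({\mathcal T}_n)\le t+1$ and $\tau_E({\mathcal D}_n)\ge t+1$.

\paragraph{Forcing a connected graph early.}
Let $C$ be the set of non-isolated vertices of Avoider's graph, let $c=|C|$, and let $W$ be the number of $\mathcal E$-edges not contained in $C$. Enforcer uses the first applicable rule:
\begin{enumerate}
\item claim an edge inside a component of Avoider's graph;
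\item claim an edge inside $C$;
\item claim an edge from $C$ to a vertex of smallest $\mathcal E$-degree outside $C$.
\end{enumerate}
He never joins two vertices outside $C$, and the $\mathcal E$-degrees of these vertices differ by at most one.

We claim that $W\le w_c$ as long as $c<n$. When a vertex enters $C$, the number $W$ drops by at least $\lfloor W/(n-c)\rfloor$, so it becomes at most $w_{c+1}$. If two vertices enter together, we apply this twice. When Enforcer needs rule~3, exactly $\binom c2+W$ edges have been claimed, and this number is odd. Thus $W\not\equiv w_c\pmod2$, and so $W<w_c\le c$. The required edge is therefore free, and claiming it preserves the inequality.

Suppose now that Avoider is to move and his graph is disconnected. We show that the number $N$ of claimed edges is at most $2t$. If $c=n-1$, then $N\le\binom{n-1}2+w_{n-1}=2t$. If $c\le n-2$, then $N\le\binom c2+c\le\binom{n-1}2$.

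If $c=n$, there is a partition of the vertices into sets $X,Y$, each of size at least two, with no edge of Avoider between them. Every $\mathcal E$-edge between $X$ and $Y$ was claimed by rule~2 or~3. After such a move, Avoider has to merge two components. He has merged at most $n-2$ times, and one of these merges was his opening move. Allowing for Enforcer's latest move, at most $n-2$ edges between $X$ and $Y$ have been claimed. Consequently
$$N\le\binom n2-2(n-2)+(n-2)=\binom{n-1}2+1\le2t+1.$$
Since $N$ is even, $N\le2t$.

As $2t+2\le\binom n2$, the board allows $t+1$ full rounds. Avoider's graph must therefore be connected after his $(t+1)$st move.

\paragraph{Preserving an isolated vertex.}
Avoider keeps all his edges inside a set $C$, which initially consists of one vertex. Define $c$ and $W$ as above. He claims an edge inside $C$ whenever he can. Call a turn on which he cannot do so {\em critical}.

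At a critical turn with $c\le n-2$, he chooses a vertex $v\notin C$ with the fewest $\mathcal E$-edges to $C$, joins it to $C$, and adds it to $C$. Suppose for now that this is always possible.

We claim that $W\ge w_c$ at every critical turn. This holds at the start, as $w_1=0$. Adding $v$ lowers $W$ by at most $\lfloor W/(n-c)\rfloor$, so at the next critical turn $W\ge w_c-\lfloor w_c/(n-c)\rfloor$. At that turn the number of claimed edges is $\binom{c+1}2+W$, and it is even. Hence $W\ge w_{c+1}$.

At the critical turn with $c=n-1$, at least $\binom{n-1}2+d=2t$ edges have been claimed. So Avoider has survived $t$ moves. The same is true if the board is exhausted earlier.

It remains to consider a critical turn at which $v$ cannot be joined to $C$. Then Enforcer owns all $c(n-c)$ edges leaving $C$. The players own equally many edges, so $c(n-c)\le\binom c2$, which gives $c>2n/3\ge d$. Avoider now claims edges avoiding $v$ for as long as he can. When he stops, at least $\binom{n-1}2+c\ge2t$ edges have been claimed. \hfill$\Box$

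\medskip\noindent
{\em Proof of Corollary~\ref{ham}.}
The lower bounds follow from Theorem~\ref{conn}. For even $n$ we have $\tau_E({\mathcal M}_n)\le\tau_E({\mathcal H}_n)$, so it remains to bound $\tau_E({\mathcal H}_n)$ from above.

Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} proved the following for every sufficiently large constant $K$. A graph on $n\ge3$ vertices is Hamiltonian if every set $X$ with $|X|<n/(2K)$ has at least $K|X|$ neighbors outside $X$, and any two disjoint sets of size at least $n/(2K)$ are joined by an edge.

Fix such an integer $K\ge2$. Every non-Hamiltonian graph then lies in a graph obtained from $K_n$ by deleting all edges between disjoint sets $X,Y$ of one of two types:
\begin{itemize}
\item $|X|=x$ with $1\le x<n/(2K)$, and $|Y|=n-(K+1)x\ge n/4$;
\item $|X|,|Y|\ge n/(2K)$.
\end{itemize}
For this cover,
$$2^{\Lambda-\binom n2}\le\sum_{1\le x<n/(2K)}n^{(K+1)x}\,2^{-x(n-(K+1)x)}+4^n2^{-n^2/(4K^2)}\le n^{O(1)}2^{-n}.$$
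Indeed, each term with $x\le4$ satisfies the last bound, and the others sum to $o(2^{-n})$. So $\Lambda\le\binom{n-1}2+O(\log n)$, and Lemma~\ref{cover} applies. \hfill$\Box$

\section{Concluding remarks and open problems}

Theorem~\ref{planar} leaves six possible values for $\tau_E({\mathcal{NP}}_n)$, and we have not been able to decide between them. All of Avoider's loss comes from the five discarded vertices. Enforcer, on the other hand, makes no use of his free moves, so his strategy may well be improvable.

In Theorem~\ref{color}, the coefficient of the linear term remains unknown, even for $k=2$. Our upper bound on it is $\frac12\log_2k$. It would be interesting to know whether the true coefficient grows with $k$.

Finally, Theorem~\ref{conn} and Corollary~\ref{ham} suggest asking whether $\tau_E({\mathcal M}_n)=\tau_E({\mathcal D}_n)$ for all large even $n$.

\end{document}
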